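\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\square$\medskip}

\def\Ascr{{\cal A}}
\def\Mscr{{\cal M}}
\def\frakS{{\mathfrak S}}
\def\Rset{{\mathbb R}}
\def\bar{\overline}

\begin{document}

\begin{center}
{\large\bf Quadratic relations for planar flows from one determinant}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} \small
Danilov, Karzanov and Koshevoy proved that a quadratic relation of Pl\"ucker
type holds for all functions generated by planar flows over commutative
semirings if and only if its two sides are balanced with respect to nested
matchings. We give a short proof of this theorem by linear algebra. The
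products of minors occurring in the relation are, up to sign, the coefficients
of one determinant with variables $z_1,\ldots,z_m$. This determinant does not
change when the same number is added to all the variables, and it follows that
it is a linear combination of the products $\prod(z_j-z_i)$ over nested
matchings. Conversely, each of these products is such a determinant, up to
sign. The two facts give the two directions of the theorem.
\end{quote}

\parskip=3pt

\section{Introduction}\label{sec:intr}

Throughout, $[n]$ stands for $\{1,\ldots,n\}$, and $[i..j]$ for the interval
$\{i,\ldots,j\}$.

This note concerns the main theorem of Danilov, Karzanov and
Koshevoy~\cite{DKK1}, which describes the quadratic relations shared by all
functions generated by planar flows. Let us first recall their setting.

A \emph{planar network} is a finite, weakly connected, acyclic digraph
$G=(V,E)$ embedded in the plane, with \emph{sources} $s_1,\ldots,s_n$ and
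\emph{sinks} $t_1,\ldots,t_n$ that lie on the outer boundary in the cyclic
order $s_n,\ldots,s_1,t_1,\ldots,t_n$ (the cases $s_1=t_1$ and $s_n=t_n$ are
allowed). For a nonempty $I\subseteq[n]$, an \emph{$I$-flow} is a system of
$|I|$ vertex-disjoint directed paths from $\{s_i\colon i\in I\}$ to
$\{t_1,\ldots,t_{|I|}\}$.

Let $\frakS$ be a \emph{commutative semiring}: its operations $\oplus$ and
$\odot$ are associative and commutative, and $\odot$ distributes over $\oplus$.
Neutral elements are not required. Given a weighting $w:V\to\frakS$, the weight
$w(\phi)$ of a path or flow $\phi$ is the $\odot$-product of the weights of its
vertices. The \emph{flow-generated function} $f=f_w$ is
\[
 f(I):=\bigoplus\nolimits_{\phi\ \text{an $I$-flow}} w(\phi).
\]

Fix integers $p\ge q\ge1$ and put $m:=p+q$. Let $X,Y$ be disjoint subsets of
$[n]$ with $|Y|=m$, and let $\gamma:[m]\to Y$ be the increasing bijection. For
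$A\in\binom{[m]}{p}$, write
\[
 \bar A:=[m]-A,\qquad I(A):=X\cup\gamma(A),\qquad J(A):=X\cup\gamma(\bar A).
\]
Two collections $\Ascr,\Ascr'$ of $p$-element subsets of $[m]$, in which
repetitions are allowed, determine the relation
\begin{equation}\label{eq:rel}
 \bigoplus_{A\in\Ascr} f(I(A))\odot f(J(A))
 \;=\;\bigoplus_{A\in\Ascr'} f(I(A))\odot f(J(A)).
\end{equation}
It is called \emph{stable} if it holds for all $\frakS,G,w,X,Y$. As
in~\cite{DKK1}, a summand is omitted when one of its two sets admits no flow,
and two empty sides are regarded as equal. For real weights this amounts to
reading an empty sum as $0$. The assumption $p\ge q$ costs nothing, since one
can pass to complements.

The theorem of~\cite{DKK1}, stated below as Theorem~\ref{tm:main}, says
that~\eqref{eq:rel} is stable exactly when each nested matching is feasible for
equally many members of $\Ascr$ and of $\Ascr'$. The original proof has two
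unrelated halves. For sufficiency, two flows are superimposed in a modified
network, their symmetric difference is split into paths and circuits, these are
analyzed using planarity, and the flows are switched along them. For necessity,
a special network is designed for each matching, and its flows are determined
by induction. The same scheme serves for the extension to non-flag minors
in~\cite{DKK2} and for the inequalities in~\cite{DKK3}. The closest other
results are the expansions of a product of two minors over noncrossing
matchings due to Rhoades and Skandera~\cite{RS} (see also~\cite{LPP}) and to
Lam~\cite{La}. They rest on Temperley--Lieb diagrams or on double dimers.

Our aim is to obtain both halves from a single block determinant. No pairs of
flows are rearranged, no algebra of diagrams is introduced, and no flows in a
particular network are enumerated. The only result used without proof, beyond
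elementary linear algebra, is Lindstr\"om's lemma.

The ingredients are classical. Laplace expansion of a matrix with repeated rows
is the textbook source of Pl\"ucker relations; see~\cite[Ch.~14]{MS}.
Lemma~\ref{lm:transfer} is the transfer principle for
semirings~\cite[Sec.~3]{AGG}, which appears in~\cite{DKK1} as a counterpart of
a corollary of the theorem. Lemma~\ref{lm:span} is a form of the noncrossing
spanning theorem of binary invariant theory~\cite{RTW,KR};
compare~\cite[Lemma~3.7]{FM}, where crossings are permitted.
Lemma~\ref{lm:real} is stated in~\cite{DKK1} and proved in the appendix
of~\cite{DKK2}. Each of the three takes a few lines to prove, and we include
the proofs. What is new, as far as we know, is the derivation of the theorem
from the determinant~\eqref{eq:D}.

Section~\ref{sec:det} passes from flows to real minors and introduces the
determinant. Section~\ref{sec:main} contains the statement of the theorem and
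the proof of sufficiency. Necessity is proved in Section~\ref{sec:nec}, which
ends with two remarks.

\section{Flows and a block determinant}\label{sec:det}

We begin by removing the semiring.

\begin{lemma}\label{lm:transfer}
Fix $G,X,Y$. If~\eqref{eq:rel} holds for all real weightings of $G$, then it
holds for all weightings with values in any commutative semiring.
\end{lemma}
\begin{proof}
By distributivity, each side is a $\oplus$-sum of terms $w(\phi)\odot w(\phi')$,
and these are monomials of positive degree in the weights $w(v)$. The number of
times a monomial occurs on a side does not depend on $\frakS$: it is the
coefficient of this monomial in the corresponding real polynomial. Real
polynomials with equal values have equal coefficients. So the two sides consist
of the same terms with the same multiplicities.
\end{proof}

For a real $n\times n$ matrix $x$, let $\Delta_x(I)$ be its minor with column
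set $I$ and row set $[\,|I|\,]$. The \emph{path matrix} of a network with real
weights is the matrix whose entry $x_{ji}$ is the total weight of the directed
paths from $s_i$ to $t_j$. Lindstr\"om's lemma~\cite{Li} asserts that
\begin{equation}\label{eq:lind}
 f_w(I)=\Delta_x(I)\qquad\text{when $x$ is the path matrix of $(G,w)$.}
\end{equation}
(In the expansion of the minor, intersecting path systems cancel in pairs, and
the order of the sources and sinks gives every disjoint system the sign $+$.)

Now let $x$ be any real $n\times n$ matrix, and put $k:=|X|$. Let $U$ consist
of the first $k+p$ rows of $x$, and $L$ of the first $k+q$ rows. A subscript
will indicate a set of columns. With $Z:={\rm diag}(z_1,\ldots,z_m)$, consider
the following determinant of order $2k+m$:
\begin{equation}\label{eq:D}
 D_x(z_1,\ldots,z_m):=\det
 \begin{pmatrix} U_X & 0 & U_Y\\ 0 & L_X & L_YZ \end{pmatrix}.
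\end{equation}
Call a polynomial \emph{invariant} if it is unchanged when the same real number
is added to all its variables. To each $A\in\binom{[m]}{p}$ assign the signed
monomial
\[
 \mu_A:=\prod\nolimits_{i\in\bar A}(-1)^iz_i .
\]

\begin{lemma}\label{lm:det}
The polynomial $D_x$ is invariant, and
\begin{equation}\label{eq:laplace}
 D_x=\pm\sum\nolimits_{A\in\binom{[m]}{p}}
      \Delta_x(I(A))\,\Delta_x(J(A))\,\mu_A .
\end{equation}
\end{lemma}
\begin{proof}
The matrix $L$ is the top part of $U$. Adding $t$ times the first $k+q$ rows
in~\eqref{eq:D} to the last $k+q$ rows turns the lower block row into
$(tL_X,\ L_X,\ L_YZ+tL_Y)$. Subtracting $t$ times the second block column from
the first restores the zero block. The net effect is to replace each $z_i$ by
$z_i+t$, so $D_x$ is invariant.

Next, take the Laplace expansion along the last $k+q$ rows. In a nonzero term,
the lower minor uses no column of the first block, all columns of the second,
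and hence $q$ columns of the third. Let these $q$ columns be indexed by
$\bar A$. Up to a sign independent of $A$, the term equals
\[
 \det(U_X,\,U_{\gamma(A)})\,\det(L_X,\,L_{\gamma(\bar A)})\;\mu_A .
\]
Sorting the columns of the two minors takes, in total, one transposition for
each pair $(a,b)\in X\times Y$ with $a>b$. This number is also independent of
$A$, and~\eqref{eq:laplace} follows.
\end{proof}

\section{Nested matchings and the main theorem}\label{sec:main}

A \emph{matching} in $[m]$ is a set $M$ of disjoint pairs $ij$ with $i<j$,
called \emph{arcs}. Elements belonging to no arc are \emph{free}. We call $M$
\emph{nested} if the intervals $[i..j]$ of any two of its arcs are disjoint or
contained one in the other, and none of these intervals contains a free
element. A nested matching with $q$ arcs is \emph{feasible} for
$A\in\binom{[m]}{p}$ if each arc has one end in $A$ and the other in $\bar A$.
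The set of matchings feasible for $A$ is denoted by $\Mscr(A)$.

\medskip
\noindent\textbf{Definition}~\cite{DKK1}\textbf{.} The pair $\Ascr,\Ascr'$ is
\emph{balanced} if every nested matching with $q$ arcs in $[m]$ is feasible for
as many members of $\Ascr$ as of $\Ascr'$, counted with multiplicities.

\begin{theorem}[{\cite[Theorem~3.1]{DKK1}}]\label{tm:main}
For collections $\Ascr,\Ascr'$ of $p$-element subsets of $[p+q]$, the following
two properties are equivalent:

{\rm(i)} relation~\eqref{eq:rel} is stable;

{\rm(ii)} $\Ascr$ and $\Ascr'$ form a balanced pair.
\end{theorem}

We express both properties through one linear functional. For a nested matching
$M$, put
\[
 P_M:=\prod\nolimits_{ij\in M}(z_j-z_i).
\]
The elements strictly between the ends of an arc $ij$ are matched among
themselves. So $j-i$ is odd, and
$z_j-z_i=\pm\bigl((-1)^iz_i+(-1)^jz_j\bigr)$. When $M$ has $q$ arcs, a set
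$\bar A$ contains exactly one end of each arc if and only if $M\in\Mscr(A)$.
Multiplying out therefore gives
\begin{equation}\label{eq:PM}
 P_M=\pm\sum\nolimits_{A\colon M\in\Mscr(A)}\mu_A .
\end{equation}
Define a linear functional $\lambda$ on the span of the monomials $\mu_A$ by
\[
 \lambda(\mu_A):=(\text{multiplicity of $A$ in $\Ascr$})
                -(\text{multiplicity of $A$ in $\Ascr'$}).
\]
From~\eqref{eq:PM}, and from~\eqref{eq:lind} and~\eqref{eq:laplace}, we read
off the following.
\begin{itemize}
\item[(B)] The pair $\Ascr,\Ascr'$ is balanced if and only if $\lambda(P_M)=0$
for every nested matching $M$ with $q$ arcs in $[m]$.
\item[(R)] A network with real weights and path matrix $x$
satisfies~\eqref{eq:rel} if and only if $\lambda(D_x)=0$.
\end{itemize}
It remains to see that the polynomials $P_M$ and the polynomials $D_x$ span the
same space. One inclusion comes from the next lemma. For $r,d\ge0$, let
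$H(r,d)$ be the space of invariant real polynomials in $z_1,\ldots,z_r$ whose
monomials are all squarefree of degree $d$.

\begin{lemma}\label{lm:span}
The space $H(r,d)$ is spanned by the polynomials $P_M$, where $M$ runs over the
nested matchings with $d$ arcs in $[r]$.
\end{lemma}
\begin{proof}
Clearly these polynomials lie in $H(r,d)$. Let $P\in H(r,d)$. If $d=0$, then
$P$ is a multiple of $P_\emptyset=1$.

If $r<2d$, then $P=0$. Indeed, each coefficient of $P$ is its value at a $0/1$
point with $d$ ones. Subtracting $1$ from all coordinates preserves this value
and leaves only $r-d<d$ nonzero coordinates, so that every monomial vanishes.

For $r\ge2d>0$ we use induction on $r$. The coefficient of $z_r$ in $P$ is
$\partial P/\partial z_r$, which belongs to $H(r-1,d-1)$. Hence it equals
$\sum a_NP_N$, where $N$ runs over the nested matchings with $d-1$ arcs in
$[r-1]$. Each $N$ has $r-2d+1\ge1$ free elements; let $h$ be the largest one.
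Adding the arc $hr$ to $N$ gives a nested matching $N'$ in $[r]$, with
$P_{N'}=(z_r-z_h)P_N$. Now $P-\sum a_NP_{N'}$ does not involve $z_r$, so it
belongs to $H(r-1,d)$. Since a nested matching in $[r-1]$ is also nested in
$[r]$, a second application of the induction hypothesis finishes the proof.
\end{proof}

This yields the implication (ii)$\Rightarrow$(i).

\begin{prop}\label{pr:suf}
If $\Ascr,\Ascr'$ is a balanced pair, then~\eqref{eq:rel} holds for all
$\frakS,G,w,X,Y$.
\end{prop}
\begin{proof}
By Lemma~\ref{lm:transfer}, we may assume that $w$ is real. Let $x$ be the path
matrix. Lemma~\ref{lm:det} shows that $D_x\in H(m,q)$, so by
Lemma~\ref{lm:span}, $D_x$ is a linear combination of the $P_M$. Then
$\lambda(D_x)=0$ by~(B), and~\eqref{eq:rel} holds by~(R).
\end{proof}

\noindent\textbf{Example.} Let $p=2$, $q=1$, $X=\emptyset$ and $Y=[3]$. For real
weights,
\[
 \pm D_x=-f(23)f(1)\,z_1+f(13)f(2)\,z_2-f(12)f(3)\,z_3 .
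\]
The nested matchings are $\{12\}$ and $\{23\}$, with polynomials $z_2-z_1$ and
$z_3-z_2$. For $\Ascr=\{13\}$ and $\Ascr'=\{12,23\}$ we have
$\lambda(z_1)=\lambda(z_2)=\lambda(z_3)=1$. Thus $\lambda$ kills both
polynomials, and we recover the three-term relation
\[
 f(13)\odot f(2)=\bigl(f(12)\odot f(3)\bigr)\oplus\bigl(f(23)\odot f(1)\bigr).
\]

\section{Necessity of the balance condition}\label{sec:nec}

For the implication (i)$\Rightarrow$(ii) we only need to exhibit a suitable
matrix, because of the following standard fact.

\begin{lemma}\label{lm:real}
Every real $n\times n$ matrix $x$ is the path matrix of a planar network with
real weights.
\end{lemma}
\begin{proof}
Call a matrix \emph{bidiagonal} if it vanishes outside the main diagonal and
one adjacent diagonal. Adding a multiple of a row or column to a neighboring
one is multiplication by a bidiagonal matrix with bidiagonal inverse. Three
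such steps, $(u,v)\to(u+v,v)\to(u+v,-u)\to(v,-u)$, interchange two neighbors up
to sign. So these steps suffice to diagonalize $x$ by Gaussian elimination, and
$x$ is a product of bidiagonal matrices.

For a bidiagonal matrix $b$, place $s_i$ at $(i,0)$ and $t_j$ at $(j,1)$, all
with weight $1$. For each position $(j,i)$ on its two diagonals, draw a
straight two-edge path from $s_i$ to $t_j$ whose middle vertex has weight
$b_{ji}$, possibly zero. The result is a zigzag, hence a planar network, and
its path matrix is $b$. Stacking such networks, with the sinks of each serving
as the sources of the next, multiplies their path matrices.
\end{proof}

\begin{prop}\label{pr:nec}
Let the pair $\Ascr,\Ascr'$ be unbalanced. Then for any $n$ and any disjoint
$X,Y\subseteq[n]$ with $|Y|=m$, some planar network with real weights
violates~\eqref{eq:rel}.
\end{prop}
\begin{proof}
By~(B), there is a nested matching $M$ with $q$ arcs and $\lambda(P_M)\ne0$.
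Let $e_1,\ldots,e_n$ be the unit row vectors. Form the matrix $x$ whose rows
are, from the top,
\[
 e_a\ \ (a\in X),\qquad e_{\gamma(i)}+e_{\gamma(j)}\ \ (ij\in M),\qquad
 e_{\gamma(h)}\ \ (h\in[m]\text{ free}),
\]
followed by zero rows. The three groups have $k$, $q$ and $p-q$ rows, so $U$
consists of all three and $L$ of the first two. After permuting rows and
columns, the matrix in~\eqref{eq:D} becomes block diagonal. It has one block
$\left(\begin{smallmatrix}1&1\\ z_i&z_j\end{smallmatrix}\right)$ for each arc
$ij$, and all its other blocks are the $1\times1$ matrix $(1)$. Therefore
$D_x=\pm P_M$ and $\lambda(D_x)\ne0$. By Lemma~\ref{lm:real}, $x$ is the path
matrix of some network, and by~(R), this network violates~\eqref{eq:rel}.
\end{proof}

Propositions~\ref{pr:suf} and~\ref{pr:nec} together prove
Theorem~\ref{tm:main}.

\medskip
\noindent\textbf{Remark 1.} Taking $n=p+q$ and $X=\emptyset$ in
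Proposition~\ref{pr:nec} gives the sharpened necessity statement
of~\cite[Proposition~5.1]{DKK1}. For general $X,Y$, the statement is also
contained in~\cite{DKK2}. The weights can be taken to be positive integers: on
the network obtained, the two sides of~\eqref{eq:rel} are different polynomials
in $w$, so they differ at some point with positive integer coordinates.

\medskip
\noindent\textbf{Remark 2.} Our argument says nothing about the signs of the
coefficients in the expansion of $D_x$ over the $P_M$. The signs play no role
for identities. They do matter for the inequalities on totally nonnegative
matrices in~\cite{RS,La,DKK3}, and we do not reprove those results.

\begin{thebibliography}{99}

\bibitem{AGG} M.~Akian, S.~Gaubert and A.~Guterman, Linear independence over
tropical semirings and beyond, {\sl Contemp. Math.} {\bf 495} (2009), 1--38.

\bibitem{DKK1} V.I.~Danilov, A.V.~Karzanov and G.A.~Koshevoy, Planar flows and
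Pl\"ucker's type quadratic relations over semirings, arXiv:1008.3124 (2010).

\bibitem{DKK2} V.I.~Danilov, A.V.~Karzanov and G.A.~Koshevoy, Planar flows and
quadratic relations over semirings, {\sl J. Algebraic Combin.} {\bf 36} (2012),
441--474.

\bibitem{DKK3} V.I.~Danilov, A.V.~Karzanov and G.A.~Koshevoy, On universal
quadratic inequalities for minors of TNN matrices, arXiv:2506.03754 (2025).

\bibitem{FM} Y.~Filmus and E.~Mossel, Harmonicity and invariance on slices of
the Boolean cube, arXiv:1507.02713 (2015).

\bibitem{KR} J.P.S.~Kung and G.-C.~Rota, The invariant theory of binary forms,
{\sl Bull. Amer. Math. Soc.} {\bf 10} (1984), 27--85.

\bibitem{La} T.~Lam, Dimers, webs, and positroids, {\sl J. London Math. Soc.}
{\bf 92} (2015), 633--656.

\bibitem{LPP} T.~Lam, A.~Postnikov and P.~Pylyavskyy, Schur positivity and
Schur log-concavity, {\sl Amer. J. Math.} {\bf 129} (2007), 1611--1622.

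\bibitem{Li} B.~Lindstr\"om, On the vector representations of induced matroids,
{\sl Bull. London Math. Soc.} {\bf 5} (1973), 85--90.

\bibitem{MS} E.~Miller and B.~Sturmfels, {\sl Combinatorial Commutative
Algebra}, Graduate Texts in Mathematics {\bf 227}, Springer, 2005.

\bibitem{RS} B.~Rhoades and M.~Skandera, Temperley--Lieb immanants,
{\sl Ann. Comb.} {\bf 9} (2005), 451--494.

\bibitem{RTW} G.~Rumer, E.~Teller and H.~Weyl, Eine f\"ur die Valenztheorie
geeignete Basis der bin\"aren Vektorinvarianten, {\sl Nachr. Ges. Wiss.
G\"ottingen, Math.-Phys. Kl.} (1932), 499--504.

\end{thebibliography}

\end{document}
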